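\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ul}{\underline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Equations with Nonlinear Gradient Terms]
{Existence for Fully Nonlinear Elliptic Equations with Nonlinear
Gradient Terms on Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve concave fully nonlinear elliptic equations on compact Hermitian
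manifolds in which both sides depend nonlinearly on the gradient. On closed
manifolds we give a necessary and sufficient condition for solvability. On
manifolds with arbitrary smooth boundary we solve the Dirichlet problem, given
an admissible subsolution. The gradient terms may be any concave quadratic
polynomials, and a large class of terms with arbitrarily fast growth is also
allowed. The main step is a global gradient estimate. Our second order
estimate does not need the rank condition of Guan and Nie.

{\em Mathematical Subject Classification (MSC2020):} 35J60, 35B45, 58J05, 53C55.

{\em Keywords:} Fully nonlinear elliptic equations; Hermitian manifolds;
gradient estimates; subsolutions; Dirichlet problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,\omega)$, $n\ge2$, be a compact connected Hermitian manifold which
is either closed or the closure of a smooth domain in a larger Hermitian
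manifold. This paper is about the solvability of
\begin{equation}\label{eq}
f\big(\lambda(\chi(z,du)+\ddb u)\big)=\psi(z,du).
\end{equation}
Here $\chi(z,p)$ is a real $(1,1)$ form and $\psi(z,p)$ a real function, both
smooth in $(z,p)\in T^*M$, and $\lambda$ stands for the eigenvalues with
respect to $\omega$. As in Caffarelli-Nirenberg-Spruck~\cite{CNS}, $f$ is a
smooth symmetric function on an open symmetric convex cone $\Gamma$, with
\begin{equation}\label{f}
\{\min\lambda_i>0\}\subset\Gamma\subset\Big\{\sum\lambda_i>0\Big\},\qquad
f_i=\frac{\partial f}{\partial\lambda_i}>0,\qquad f\text{ concave}.
\end{equation}
We call $u$ {\em admissible} when the eigenvalues in \eqref{eq} lie in
$\Gamma$. The basic examples are $\log\sigma_k$ on the G\aa rding cone
$\Gamma_k$, the quotients $\log(\sigma_k/\sigma_l)$, and $\log\rho_k$, where
$\rho_k$ is the product of all sums of $k$ of the eigenvalues.

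Without gradient terms the theory is well developed. On closed manifolds it
runs from Yau~\cite{Yau} and Tosatti-Weinkove~\cite{TW10}, through
Hou-Ma-Wu~\cite{HMW} and Dinew-Ko\l odziej~\cite{DK}, to the general results
of Sz\'ekelyhidi~\cite{Sz} and Guo-Song~\cite{GS1}. For the Dirichlet problem
see \cite{CKNS,Guan98,CP,Yuan}.

Gradient terms entered the subject with Gauduchon's conjecture, proved by
Sz\'ekelyhidi-Tosatti-Weinkove~\cite{STW}, where $\chi$ is affine in $du$ and
has a special structure. Other affine terms were studied in \cite{TW21,FGZ},
and Huang-Zhang~\cite{HZ} treated arbitrary ones on closed manifolds.
Particular nonlinear terms appear in \cite{GQY,PPZ,DL}. Guan-Nie~\cite{GN}
considered general $f$ with $\chi$ concave in $du$. They bounded
$\partial\bar\partial u$ in terms of $\sup|\nabla u|$, under a further
condition relating the derivatives of $\chi$ to the rank of the tangent cone
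at infinity of the level sets of $f$.

An existence theorem for this class needs a gradient bound. The usual source
of such a bound is the blow-up argument of \cite{DK}. It starts from an
estimate $|\partial\bar\partial u|\le C(1+\sup|\nabla u|^2)$ and relies on the
gradient terms disappearing in the limit. Quadratic terms do not disappear,
and faster growing terms dominate the equation.

In this paper we prove the gradient estimate directly, remove the rank
condition, and establish second order estimates up to the boundary. This gives
existence for every $f$ satisfying \eqref{f} in the Dirichlet case, and for
every such $f$ tending to $-\infty$ on $\partial\Gamma$ in the closed case.
The precise statements are Theorems~\ref{grad}, \ref{hess}, \ref{closed}
and~\ref{dir}. They contain the following special case.

\begin{corollary}\label{cor}
Let $M$ be closed, and let $f$ be $\log\sigma_k$ or $\log\rho_k$. Suppose that
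$\chi$ is a concave polynomial in $p$ of degree at most two, and that
\[ \psi(z,du)=\psi_0(z)+H(Y_1u,\dots,Y_Nu), \]
where the $Y_j$ are smooth real vector fields and $H$ is any smooth convex
function on $\R^N$. If some smooth function is admissible, then there is a
unique constant $b$ for which \eqref{eq}, with right hand side $\psi+b$, has a
smooth admissible solution. The solution is unique up to a constant.
\end{corollary}

No bound is placed on the growth of $H$. An application to conformal geometry
is given in Section~\ref{S6}.

The plan of the gradient estimate is to approximate $u$ uniformly by a
subsolution and to insert that subsolution into a test function of
B\l ocki's type~\cite{Bl09}. For equations without gradient terms this plan is
due to Guo-Song~\cite{GS2}, who build on Cheng-Xu~\cite{CX}. Our use of the
Alexandrov-Bakelman-Pucci estimate follows \cite{Bl05,Sz}, and the logarithmic
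penalty in our regularization is modelled on that of Kiselman and
Demailly~\cite{Dem}. The new point is the treatment of the gradient terms. The
errors they create, in the regularization and in the maximum principle, are
all absorbed by the Legendre transforms of $-\chi$ and $\psi$. For second
derivatives we use the largest eigenvalue of the real Hessian, as in
Chu-Tosatti-Weinkove~\cite{CTW} and \cite{CHZ,HZ}. At the boundary we adapt
the barriers of Guan~\cite{Guan98,Guan14} and an argument of
Trudinger~\cite{Tr}.

These are general existence theorems, and they do not settle a named
conjecture. They do not cover non-concave gradient terms, and we do not know
whether condition \eqref{B} below is optimal.

Section~\ref{S2} states the results. Section~\ref{S3} constructs the
approximating subsolutions. The gradient estimate is proved in
Section~\ref{S4}, the second order estimates in Section~\ref{S5}, and the
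existence theorems in Section~\ref{S6}.

\section{Notations and Main Results}\label{S2}

Let $g$ be the Riemannian metric of $\omega$, let $\nabla$ be the Chern
connection, and put $\nabla^2v(X,Y)=(\nabla_Xdv)(Y)$. For a real vector $X$ and
$\xi=(X-\sqrt{-1}JX)/\sqrt2$ we have
\begin{equation}\label{avg}
2v_{\xi\bar\xi}=\nabla^2v(X,X)+\nabla^2v(JX,JX).
\end{equation}
We identify real $(1,1)$ forms with Hermitian forms. We write $A\in\Gamma$ if
$\lambda(A)\in\Gamma$, and set $F(A)=f(\lambda(A))$; this function is concave
and increasing. Finally,
\[ \chi_v=\chi(z,dv)+\ddb v,\qquad \psi[v]=\psi(z,dv). \]

Our first assumption is
\begin{equation}\label{A}
\chi_{\xi\bar\xi}(z,p)\ \text{ and }\ -\psi(z,p)\ \text{ are concave in $p$,
for every $\xi\in T^{1,0}_zM$.}
\end{equation}
Let $D$ denote differentiation in $p$. For a concave function $a$ put
\[ \ell[a](p)=a(p)-a(0)-Da(p)\cdot p\ \ge0. \]
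Since $a(q)\le a(0)+\ell[a](p)+Da(p)\cdot q$ for all $q$, taking $|q|=1$ gives
\begin{equation}\label{Da}
|Da(p)|\le\ell[a](p)+C.
\end{equation}
Write $\ell_\xi=\ell[\chi_{\xi\bar\xi}]$ and $\ell_0=\ell[-\psi]$. Let
$\nabla'$ be the derivative in $z$ taken with $p$ and $\xi$ parallel. Our
second assumption is that, for all orthonormal $\xi,\zeta\in T_z^{1,0}M$,
\begin{equation}\label{B}
\begin{aligned}
|\nabla'\chi_{\xi\bar\xi}|&\le C(1+|p|)(1+\ell_\xi),\\
|\nabla'\psi|&\le C(1+|p|)(1+\ell_0),\\
|\chi_{\xi\bar\zeta}|&\le C(1+|p|)(1+\ell_\xi)^{1/2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{ex}
Conditions \eqref{A} and \eqref{B} are preserved by sums. They hold in the
following cases.

{\bf a)} $\chi$ and $-\psi$ are polynomials of degree at most two in $p$ which
satisfy \eqref{A}, on a neighbourhood of $M$ if $\partial M\neq\emptyset$.

{\bf b)} $\chi=-H(p(Y_1),\dots,p(Y_N))\,\omega$, and $-\psi$ is a function of
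the same form as this coefficient, where $H$ is smooth and convex and the
$Y_j$ are smooth vector fields.
\end{lemma}

\begin{proof}
The first claim holds because $\ell$ is additive and nonnegative. Affine terms
clearly satisfy \eqref{B}. If $\chi=-Q$ is homogeneous quadratic, then $Q\ge0$
and $\ell_\xi=Q_{\xi\bar\xi}$, so
$|Q_{\xi\bar\zeta}|\le C|p|\ell_\xi^{1/2}$. Along a geodesic, with $p$ and
$\xi$ parallel, $Q_{\xi\bar\xi}$ is nonnegative, and it and its second
derivative are $O(|p|^2)$. Hence its first derivative is
$O(|p|\ell_\xi^{1/2})$. The same argument applies to $\psi$. In b) we have
$\chi_{\xi\bar\zeta}=0$, and the derivatives in $z$ are $O(|p||DH|)$, so it is
enough to apply \eqref{Da} to $-H$.
\end{proof}

We use the $\mathcal C$-subsolutions of Sz\'ekelyhidi~\cite{Sz}, in the
following form.

\begin{definition}\label{sub}
A smooth function $\ul u$ is a {\em $\mathcal C$-subsolution} of \eqref{eq}
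if the following holds at every point. With $\mu=\lambda(\chi_{\ul u})$, for
each $i$ there is $t>0$ such that $\mu+t\mathbf e_i\in\Gamma$ and
$f(\mu+t\mathbf e_i)>\psi[\ul u]$.
\end{definition}

The estimates concern a smooth admissible solution $u$ of \eqref{eq} in one of
two situations.
\begin{itemize}
\item[(I)] $M$ is closed and there is a $\mathcal C$-subsolution $\ul u$.
\item[(II)] $\partial M\ne\emptyset$, and there is a smooth admissible $\ul u$
with $F(\chi_{\ul u})\ge\psi[\ul u]$ in $M$ and $\ul u=u$ on $\partial M$.
Moreover $\psi>\sup_{\partial\Gamma}f$ on $T^*M$.
\end{itemize}
Here $\sup_{\partial\Gamma}f$ is the supremum of the upper limits of $f$ at
points of $\partial\Gamma$. In case (II), $\ul u$ is also a
$\mathcal C$-subsolution. Uniform constants depend on $(M,\omega)$, $f$,
$\chi$, $\psi$ and $\ul u$, but not on $u$.

\begin{theorem}\label{grad}
Assume \eqref{f}, \eqref{A} and \eqref{B}. In both cases {\rm(I)} and
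{\rm(II)}, $\max_M|\nabla u|\le C$ for a uniform constant $C$.
\end{theorem}

\begin{theorem}\label{hess}
Assume \eqref{f} and \eqref{A}. In both cases {\rm(I)} and {\rm(II)},
$\max_M|\nabla^2u|\le C$, where $C$ depends on the data and on a bound for
$|\nabla u|$.
\end{theorem}

Theorem~\ref{hess} has no counterpart of the rank condition in
\cite[Theorem 2.9]{GN}. For closed $M$, affine $\chi$ and $\psi=\psi(z)$, an
estimate of this kind is due to Huang-Zhang~\cite{HZ}.

\begin{theorem}\label{closed}
Let $M$ be closed. Assume \eqref{f}, \eqref{A}, \eqref{B} and
$\sup_{\partial\Gamma}f=-\infty$. The following are equivalent.

{\bf a)} There are $b\in\R$ and a smooth admissible $u$ with
$F(\chi_u)=\psi[u]+b$.

{\bf b)} For some $\bar b\in\R$, the equation with right hand side
$\psi+\bar b$ has a $\mathcal C$-subsolution, and there is a smooth admissible
$\bar u$ with $F(\chi_{\bar u})\le\psi[\bar u]+\bar b$.

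In that case $b$ is unique, and $u$ is unique up to a constant.
\end{theorem}

Without gradient terms, a criterion of this form was found by
Guo-Song~\cite{GS1}.

\begin{theorem}\label{dir}
Let $\partial M\ne\emptyset$. Assume \eqref{f}, \eqref{A}, \eqref{B} and
$\psi>\sup_{\partial\Gamma}f$. If $\ul u\in C^\infty(M)$ is admissible and
$F(\chi_{\ul u})\ge\psi[\ul u]$, then \eqref{eq} has a unique admissible
solution $u\in C^\infty(M)$ with $u=\ul u$ on $\partial M$.
\end{theorem}

\section{Approximation by subsolutions}\label{S3}

In Sections~\ref{S3}--\ref{S5} we take $\ul u=0$. This is achieved by replacing
$u$ with $u-\ul u$, $\chi$ with $\chi(z,p+d\ul u)+\ddb\ul u$, and $\psi$ with
$\psi(z,p+d\ul u)$. Condition \eqref{B} is preserved. Indeed, if
$\tilde a(p)=a(p+q)$ with $q$ bounded, then \eqref{Da} for $\tilde a$ shows
that $\ell[a](p+q)$ and $|Da(p+q)|$ are at most $C(1+\ell[\tilde a](p))$.

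\subsection{The linearized operator}

\begin{lemma}\label{kappa}
There are uniform constants $0<\kappa\le1$ and $R\ge1$ such that
\[ \chi(z,q)-\kappa\omega+\vartheta\in\Gamma,\qquad
F(\chi(z,q)-\kappa\omega+\vartheta)\ge\psi(z,q)+\kappa \]
whenever $|q|\le\kappa$, $\vartheta\ge0$ and $\tr\vartheta\ge R$.
\end{lemma}

\begin{proof}
Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $\chi(z_0,0)$. Choose $t$ and
$s>0$ so that $(t,\mu_2-s,\dots,\mu_n-s)$ lies in $\Gamma$ and $f$ exceeds
$\psi(z_0,0)+s$ there. For $z$ near $z_0$ and $\kappa$ small, the $j$-th
eigenvalue of the form in the lemma is at least $\mu_j-s$. The first is at
least $\mu_n-s+R/n$, which exceeds $t$ for large $R$. Now use the monotonicity
of $f$ and the compactness of $M$.
\end{proof}

We say that a smooth function $\varphi$ is an {\em $R$-subsolution at $x$} if,
at $x$,
\[ \chi_\varphi+\vartheta\in\Gamma\ \text{ and }\
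F(\chi_\varphi+\vartheta)>\psi[\varphi]\qquad
\text{whenever }\vartheta\ge0,\ \tr\vartheta\ge R. \]
By \eqref{f} and \eqref{A}, convex combinations of $R$-subsolutions at $x$ are
again $R$-subsolutions at $x$. By Lemma~\ref{kappa}, $\varphi$ is one whenever
$|d\varphi|\le\kappa$ and $\ddb\varphi\ge-\kappa\omega$ at $x$.

Put $\fg=\chi_u$. At a given point we use a unitary frame $e_i$ in which $\fg$
is diagonal, with entries $\lambda_1\ge\dots\ge\lambda_n$. Then
$f_1\le\dots\le f_n$. Write $\ell_i=\ell_{e_i}(z,du)$ and
\[ \cF=\sum f_i,\qquad \cG=1+\ell_0+\sum f_i(1+\ell_i). \]
The linearization of the equation at $u$ is
\[ Lv=\sum f_i\big(v_{i\bar i}+D\chi_{i\bar i}\cdot dv\big)-D\psi\cdot dv. \]
Concavity gives
\begin{equation}\label{conc}
F(\chi_\varphi+\vartheta)-\psi[\varphi]\le
L(\varphi-u)+\sum f_i\vartheta_{i\bar i}.
\end{equation}
Let $\vartheta$ be diagonal with entries $(R,0,\dots,0)$. We obtain
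\begin{equation}\label{Lphi}
L(\varphi-u)\ge-Rf_1\quad\text{at $x$, if $\varphi$ is an $R$-subsolution at $x$.}
\end{equation}
With the same $\vartheta$, Lemma~\ref{kappa} and the concavity of $F$ give
\[ \sum f_i\big(\chi_{i\bar i}(z,0)-\kappa-\lambda_i\big)+Rf_1
\ge\psi(z,0)+\kappa-\psi[u]. \]
Since
$L(-u)=\sum f_i(\chi_{i\bar i}(z,0)-\lambda_i+\ell_i)+D\psi\cdot du$, it
follows that
\begin{equation}\label{Lu}
L(-u)\ge\kappa\cG-Rf_1.
\end{equation}

\subsection{Bounds for $u$}
As $\tr\fg>0$ and $\tr\chi$ is concave in $p$, there is a fixed smooth vector
field $Z_0$ with
\begin{equation}\label{lap}
\Delta_gu+Z_0u\ge-C.
\end{equation}
In case (II), \eqref{conc} with $\varphi=0$ and $\vartheta=0$ gives
$L(-u)\ge0$. Let $d_0$ be the distance to $\partial M$. The maximum principle,
applied to $L$ and to \eqref{lap}, yields
\begin{equation}\label{bdry}
0\le u\le C_0d_0,\qquad |\nabla u|\le C_0\ \text{ on }\partial M.
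\end{equation}
In case (I) we normalize $\sup u=0$, and set $d_0=+\infty$, $C_0=1$.

A {\em weak subsolution} is a continuous function $v$ on $M$, locally
semiconvex in the interior, which is touched from below at each interior point
$x$ by an $R$-subsolution at $x$. We call the latter a {\em support} of $v$.
The function $0$ is a weak subsolution.

\begin{lemma}\label{abp}
Let $v$ be a weak subsolution and $0<\delta\le1$. Suppose that
$w=u-(1-\delta)v$ attains its minimum at a point $x_0$ with
$d_0(x_0)\ge\delta/C_0$. Then $w\le w(x_0)+\delta$ on a subset of
$\{d_0\ge\delta/2C_0\}$ of volume at least $\delta^{4n}/C$.
\end{lemma}

\begin{proof}
Take holomorphic coordinates centered at $x_0$, and let $s=c_0\delta$ with
$c_0$ a small uniform constant. On the ball $\{|z|\le s\}$ put $W=w+s|z|^2$.
For each $a\in\R^{2n}$ with $|a|\le s^2/2$, the function $W-a\cdot z$ attains
its minimum at an interior point $x$, and $w(x)\le w(x_0)+\delta$. Let $E$ be
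the set of all such points.

Let $x\in E$ and let $\varphi$ be a support of $v$ at $x$. The function
$\varphi_0=(a\cdot z-s|z|^2)/\delta$ is an $R$-subsolution at $x$ if $c_0$ is
small. Hence so is $\varphi_1=(1-\delta)\varphi+\delta\varphi_0$. Now
$u-\varphi_1$ has a local minimum at $x$. There we have $du=d\varphi_1$ and
$\vartheta=\ddb(u-\varphi_1)\ge0$, so the equation reads
$F(\chi_{\varphi_1}+\vartheta)=\psi[\varphi_1]$. Therefore $\tr\vartheta<R$.
The real Hessian of $u-\varphi_1$ at $x$ is nonnegative and has bounded trace,
and $u-\varphi_1$ touches $W-a\cdot z$ from above. So $0\le D_z^2W\le C$ at
every point of $E$ where $W$ is twice differentiable.

As $W$ is semiconcave, its gradient is Lipschitz on $E$, and the image contains
the ball of radius $s^2/2$. The area formula gives $s^{4n}\le C|E|$.
\end{proof}

In case (I), \eqref{lap} and the weak Harnack inequality
\cite[Theorem 8.18]{GT} give $\int|u|\le C$. Lemma~\ref{abp} with $v=0$ and
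$\delta=1$ then bounds $\inf u$. So $|u|\le C$ in both cases.

Multiplying \eqref{lap} by $u-\inf u$ and integrating, we find
$\int|\nabla u|^2\le C$. Let $u^\rho(x)$ be the maximum of $u$ on the closed
ball of radius $\rho$ about $x$. If $d_0(x)>2\rho$, the local maximum principle
\cite[Theorem 8.17]{GT} gives
\[ u^\rho(x)-u(x)\le C\Big(\rho^{-2n}\int_{B_{2\rho}(x)}|u-u(x)|^2\Big)^{1/2}
+C\rho^2. \]
Together with the bound for $\int|\nabla u|^2$, this implies
\begin{equation}\label{L1}
\int_{\{d_0>2\rho\}}(u^\rho-u)\le C\rho .
\end{equation}

\subsection{The regularization}

\begin{proposition}\label{reg}
Assume \eqref{B}. For every $\varepsilon>0$ there is a weak subsolution $v$
with $|v-u|\le\varepsilon$ which has, at each interior point, a support with
gradient at most $K_\varepsilon$. The constant $K_\varepsilon$ depends only on
$\varepsilon$ and the data.
\end{proposition}

\begin{proof}
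For small $r>0$ set
\[ \rho=\sqrt r,\quad c=\frac{2\osc u+1}{\log(1/r)},\quad\delta=C_1c,\quad
\theta(t)=\frac c2\log\Big(1+\frac{t^2}{r^2}\Big). \]
The uniform constant $C_1\ge1$ is fixed below. We take $r$ so small that
$\rho\le c$ and $\delta\le1/2$. With $d$ the Riemannian distance, define
\[ v(x)=\max_{y\in M}\big\{(1-\delta)u(y)-\theta(d(x,y))\big\}. \]
Since $\theta(\rho)>\osc u$, any maximizer $y$ has $d(x,y)<\rho$. Thus $v$ is
semiconvex and $(1-\delta)u\le v\le(1-\delta)u^\rho$. We first treat case (I).

{\em Step 1: a function touching $v$ from below.}
Fix $x$ and a maximizer $y$, and write $d=d(x,y)$, $q=du(y)$. Then
$(1-\delta)|q|=\theta'(d)$, so
\begin{equation}\label{q}
d(1+|q|)\le3c,\qquad |q|\le c/r.
\end{equation}
Let $\gamma:[0,d]\to M$ be the shortest geodesic from $y$ to $x$, and let
$\Pi:T_xM\to T_yM$ be $\nabla$-parallel transport along it. Using the
exponential map of $\nabla$, put
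\[ \varphi(\exp_xX)=(1-\delta)u(\exp_y\Pi X)
-\theta\big(d(\exp_xX,\exp_y\Pi X)\big). \]
This function touches $v$ from below at $x$. The square of the distance in
this formula is smooth in $(x,y,X)$ and vanishes to second order on $x=y$. So
its first two derivatives in $X$ are $O(d^2)$, and those of the term involving
$\theta$ are $O(c)$ at $X=0$. Since $\Pi$ is unitary, \eqref{avg} shows that at
$x$
\begin{equation}\label{phi}
\begin{aligned}
d\varphi&=(1-\delta)\Pi^*q+e,\qquad |e|\le Cc,\\
\ddb\varphi&\ge(1-\delta)\Pi^*\big(\ddb u(y)\big)-Cc\,\omega.
\end{aligned}
\end{equation}
Here and in Step 2, $C$ does not depend on $C_1$.

{\em Step 2: the gradient terms.}
Let $q_t$ and $\xi_t$ be parallel along $\gamma$, with $q_0=q$ and $|\xi_t|=1$.
Let $a_t$ be either $\chi_{\xi_t\bar\xi_t}(\gamma(t),\cdot)$ or
$-\psi(\gamma(t),\cdot)$. We claim that
\begin{equation}\label{claim}
a_d(d\varphi)\ge(1-\delta)a_0(q)+\delta a_d(0)-Cc.
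\end{equation}
Put $\tau=(1-\delta)/(1-\delta/2)$, so that $\tau\ge1/2$ and
$1-\tau\ge\delta/2$. Suppose $d>0$. Let $s(t)$ decrease linearly from $1$ to
$\tau$ on $[0,d]$, and set
\[ k(t)=\frac{a_t(s(t)q_t)-a_t(0)}{s(t)},\qquad \ell=\ell[a_t](s(t)q_t). \]
Differentiating in $s$ produces the term $-s'\ell/s^2$. Hence, by \eqref{B},
\[ k'\ge-C(1+|q|)(1+\ell)+\frac{\delta}{2d}\,\ell. \]
If $C_1$ is large, \eqref{q} shows that the terms containing $\ell$ have a
nonnegative sum. Therefore $k(d)\ge k(0)-Cc$, that is,
\[ a_d(\tau q_d)\ge a_d(0)+\tau\big(a_0(q)-a_0(0)\big)-Cc. \]
If $d=0$, the same inequality follows from concavity. By concavity and
\eqref{phi},
\[ a_d(d\varphi)\ge\Big(1-\frac\delta2\Big)a_d(\tau q_d)
+\frac\delta2\,a_d(2e/\delta). \]
For large $C_1$ we have $|2e/\delta|\le1$, so the last term is at least
$\frac\delta2a_d(0)-Cc$. Since $|a_d(0)-a_0(0)|\le C\rho$, this proves
\eqref{claim}.

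We now fix $C_1$ so that the errors $Cc$ add up to less than $\kappa\delta$.
By \eqref{phi} and \eqref{claim}, at $x$,
\[ \begin{aligned}
\chi_\varphi&\ge(1-\delta)\Pi^*\fg(y)+\delta\big(\chi(x,0)-\kappa\omega\big),\\
\psi[\varphi]&<(1-\delta)\psi(y,q)+\delta\big(\psi(x,0)+\kappa\big).
\end{aligned} \]
The equation at $y$, Lemma~\ref{kappa} and the concavity of $F$ show that
$\varphi$ is an $R$-subsolution at $x$. So $v$ is a weak subsolution, and its
supports satisfy $|d\varphi|\le C/r$.

In case (II) we replace $v$ by $\max\{v-3C_0\rho,0\}$. Where this function is
positive, \eqref{bdry} gives $d_0(y)>3\rho$, and Steps 1 and 2 apply unchanged.
Elsewhere $0$ is a support. By \eqref{bdry}, the new function is at most
$C_0d_0$. In both cases
\[ u-C\delta\le v\le u^\rho+C\delta. \]

{\em Step 3: $v$ is close to $u$.}
Let $m$ be the maximum of $(1-\delta)v-u$, and suppose $m>\delta$. In case (II)
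it is attained where $C_0d_0\ge\delta$, since $v\le C_0d_0$ and $u\ge0$. By
Lemma~\ref{abp}, $u^\rho-u\ge m-C\delta$ on a set of volume at least
$\delta^{4n}/C$. For small $r$ this set lies in $\{d_0>2\rho\}$, and \eqref{L1}
gives
\[ m\le C\delta+C\rho\,\delta^{-4n}. \]
Now $\rho=\sqrt r$, while $\delta$ is comparable to $1/\log(1/r)$. Hence
$\sup|v-u|$ tends to $0$ with $r$, at a uniform rate.
\end{proof}

\section{The gradient estimate}\label{S4}

Let $P=\sum|u_k|^2=\frac12|\nabla u|^2$, and write $u_{ki}=\nabla_i\nabla_ku$.
Differentiating \eqref{eq} in a direction $Z$, we have
\begin{equation}\label{d1}
\sum f_i\nabla_Zu_{i\bar i}
+\Big(\sum f_iD\chi_{i\bar i}-D\psi\Big)\cdot\nabla_Zdu
=\nabla'_Z\psi-\sum f_i\nabla'_Z\chi_{i\bar i}.
\end{equation}
Take for $Z$ the gradient of $u$. Then $\nabla_Zdu=dP+O(P)$, the error coming
from the torsion. The commutation formulas of the Chern connection show that
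$u_{ki\bar i}$ and $u_{k\bar ii}$ differ from $u_{i\bar ik}$ by
$O(\sum_l|u_{l\bar i}|+|\nabla u|)$. Using \eqref{Da}, \eqref{B} and the
Cauchy-Schwarz inequality, we obtain
\begin{equation}\label{LP}
LP\ge\sum_{i,k}f_i\Big(|u_{ki}|^2+\frac12|u_{i\bar k}|^2\Big)-C(1+P)\cG.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{grad}]
Let $v$ be given by Proposition~\ref{reg}. Set
\[ h=e^{A(\sup u-u)},\qquad w=v-u+2\varepsilon,\qquad \eta=h+Bw^2. \]
Thus $\varepsilon\le w\le3\varepsilon$ and $1\le h\le h_0=e^{A\osc u}$. We
shall choose $A\ge1$ first, then $B$, and then $\varepsilon$ with
$6B\varepsilon\le1$. The constants $C$ do not depend on these choices.

Let $\log P+\eta$ attain its maximum at $x_0$. It suffices to bound $P(x_0)$.
By \eqref{bdry} we may assume that $x_0$ is interior, and also that
$P(x_0)\ge1$. If we replace $v$ by its support $\varphi$ at $x_0$, then $x_0$
remains a local maximum, now of a smooth function. We compute at $x_0$. Put
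\[ \alpha_i=\frac1P\sum_ku_{ki}u_{\bar k},\qquad
\beta_i=\frac1P\sum_ku_{i\bar k}u_k. \]
The first derivative test gives $\alpha_i+\beta_i=-\eta_i$, and so
\[ \frac1P\sum_k|u_{ki}|^2\ge|\alpha_i|^2\ge|\eta_i|^2-2|\eta_i||\beta_i|. \]
For $k\ne i$ we have $u_{i\bar k}=-\chi_{i\bar k}$. By the last line of
\eqref{B},
\[ |\beta_i|\le\frac{|u_{i\bar i}||u_i|}{P}+C(1+\ell_i)^{1/2}. \]
Since $L\log P=LP/P-\sum f_i|\eta_i|^2$, we deduce from \eqref{LP} that
\begin{equation}\label{g1}
L\log P\ge-\sum f_i\Big(\frac{2|\eta_i|^2|u_i|^2}{P}
+C|\eta_i|(1+\ell_i)^{1/2}\Big)-C\cG.
\end{equation}
Next, $2Bw\le1$, so \eqref{Lphi} and \eqref{Lu} give
\begin{equation}\label{g2}
L\eta\ge\kappa Ah\cG+A^2h\sum f_i|u_i|^2+2B\sum f_i|w_i|^2-2AhRf_1.
\end{equation}

We estimate the two negative terms in \eqref{g1}, using
$|\eta_i|\le Ah|u_i|+|w_i|$. First,
\[ C|\eta_i|(1+\ell_i)^{1/2}\le\frac12A^2h|u_i|^2+|w_i|^2+Ch(1+\ell_i). \]
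Second, $|u_i|^2\le P$ and $|u_i|^2\le2|w_i|^2+2K_\varepsilon^2$, whence
\[ \frac{2|\eta_i|^2|u_i|^2}{P}\le(8A^2h_0^2+4)|w_i|^2
+\frac{8h_0K_\varepsilon^2}{P}\,A^2h|u_i|^2. \]
Fix $A$ so large that $\kappa Ah\cG$ absorbs all the multiples of $\cG$ and of
$h\cG$. Then let $B=4A^2h_0^2+3$ and $\varepsilon=1/6B$. If
$P(x_0)\ge32h_0K_\varepsilon^2$, adding \eqref{g1} and \eqref{g2} gives
\[ 0\ge\frac14A^2h\sum f_i|u_i|^2-2AhRf_1
\ge Ahf_1\Big(\frac{AP}4-2R\Big). \]
So $P(x_0)$ is uniformly bounded.
\end{proof}

\section{The second order estimates}\label{S5}

This section proves Theorem~\ref{hess}. Constants may now depend on
$\sup|\nabla u|$, so \eqref{B} is not needed, and $\cG$ is comparable to
$1+\cF$. Put
\[ N_i=|\nabla_idu|^2=\sum_k\big(|u_{ki}|^2+|u_{i\bar k}|^2\big). \]
Inequality \eqref{LP} becomes $LP\ge\frac12\sum f_iN_i-C(1+\cF)$.

\subsection{Reduction to the boundary}
We show that
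\[ \max_M|\nabla^2u|\le C\big(1+\max_{\partial M}|\nabla^2u|\big). \]
Let $S$ be the symmetric part of $\nabla^2u$ and $\Lambda$ its largest
eigenvalue. As $\tr\fg>0$, we have $|\nabla^2u|\le C\Lambda$ where
$\Lambda\ge1$. With $h=e^{A(\sup u-u)}$ as before, suppose that
\[ \log\Lambda+\beta P+h \]
attains its maximum at an interior point $x_0$. Put
$\varepsilon=\varepsilon_0/h(x_0)$. The small constants $\beta$,
$\varepsilon_0$ and the large constant $A$ are chosen later, and $C$ does not
depend on them. We may assume $\varepsilon\Lambda\ge1$ at $x_0$.

Let $V=V_1,V_2,\dots,V_{2n}$ be orthonormal eigenvectors of $S$ at $x_0$, with
eigenvalues $\Lambda=\Lambda_1\ge\dots\ge\Lambda_{2n}$. Extend them by parallel
transport along the $\nabla$-geodesics from $x_0$. In this frame, let
$\tilde\Lambda$ be the largest eigenvalue of
$S-\operatorname{diag}(0,1,\dots,1)$. It is smooth near $x_0$ and touches
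$\Lambda$ from below, so we may use it in place of $\Lambda$. At $x_0$ put
\[ t_i(Y)=(\nabla_iS)(V,Y),\qquad
G_i=\sum_{\alpha>1}\frac{|t_i(V_\alpha)|^2}{\Lambda-\Lambda_\alpha+1}. \]
The norm of the linear form $t_i$ satisfies
\begin{equation}\label{t}
|t_i|\le|t_i(V)|+C\sqrt{\Lambda G_i}.
\end{equation}
By \eqref{avg} and the formulas for the derivatives of a simple eigenvalue,
\[ \tilde\Lambda_i=t_i(V),\qquad
\tilde\Lambda_{i\bar i}=\operatorname{Re}\,(\nabla_{\bar i}\nabla_iS)(V,V)+2G_i. \]
Commuting derivatives changes the first term of $\tilde\Lambda_{i\bar i}$ into
$\nabla_V\nabla_Vu_{i\bar i}$, with an error $O(|t_i|+\Lambda)$. Indeed, each
torsion term of third order contains one derivative along $V$ and one along
$e_i$ or $\bar e_i$.

Differentiate \eqref{eq} twice along $V$. The terms quadratic in $\nabla_Vdu$
have a favourable sign by \eqref{A}, and
$\nabla_V\nabla_Vdu=d\tilde\Lambda+O(\Lambda)$. Therefore
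\[ L\tilde\Lambda\ge E+2\sum f_iG_i-C\sum f_i|t_i|-C\Lambda(1+\cF). \]
Here, by the standard formula for the second derivatives of $F$ and the
concavity of $f$,
\[ E=-F^{i\bar j,k\bar l}\,\nabla_V\fg_{i\bar j}\nabla_V\fg_{k\bar l}
\ge2\sum_{\lambda_j>\lambda_i}\frac{f_i-f_j}{\lambda_j-\lambda_i}
|\nabla_V\fg_{i\bar j}|^2. \]
Using \eqref{t} we arrive at
\begin{equation}\label{s1}
L\log\tilde\Lambda\ge\frac E\Lambda+\sum\frac{f_i}\Lambda
\Big((2-\varepsilon)G_i-(1+\varepsilon)\frac{|t_i(V)|^2}\Lambda\Big)
-\frac C\varepsilon(1+\cF).
\end{equation}

Let $W=(V-\sqrt{-1}JV)/\sqrt2=\sum W_je_j$ and $m=\sum f_j|W_j|^2$. Define
\[ I=\{i:\ |\lambda_i|\le\varepsilon\Lambda,\ \ m\le\varepsilon^3f_i\}. \]
Both $\lambda_j^2$ and $\Lambda^2|W_j|^2$ are at most $C(N_j+1)$; the second
bound holds because $S(e_j,V)=\Lambda g(e_j,V)$. Consequently
\begin{equation}\label{s2}
\sum_{i\notin I}f_i\le\frac C{\varepsilon^3\Lambda^2}\Big(\sum f_jN_j+\cF\Big).
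\end{equation}

Now fix $i\in I$ and let $J_i=\{j:f_j\le\varepsilon f_i\}$. Then
$\lambda_j>\lambda_i$ for $j\in J_i$, and
\[ E\ge2(1-\varepsilon)\sum_{i\in I}f_iE_i,\qquad
E_i=\sum_{j\in J_i}\frac{|\nabla_V\fg_{i\bar j}|^2}{\lambda_j-\lambda_i}. \]
Write $W=W'+W''$ with $W'=\sum_{j\in J_i}W_je_j$. Then
$|W''|^2\le m/\varepsilon f_i\le\varepsilon^2$, and
\[ t_i(V)=\sqrt2\,t_i(\overline{W'})-\sqrt{-1}\,t_i(JV)
+\sqrt2\,t_i(\overline{W''}). \]
Let $\mu=S(JV,JV)$. We have $t_i(\bar e_j)=\nabla_V\fg_{i\bar j}+O(\Lambda)$
and, by \eqref{avg},
\[ \sum_{j\in J_i}|W_j|^2(\lambda_j-\lambda_i)
\le\fg_{W\bar W}+C\varepsilon\Lambda
\le\frac{\Lambda+\mu}2+C\varepsilon\Lambda. \]
The Cauchy-Schwarz inequality, together with $JV\perp V$, gives
\[ \begin{aligned}
\sqrt2\,|t_i(\overline{W'})|
&\le(\Lambda+\mu+C\varepsilon\Lambda)^{1/2}E_i^{1/2}+C\Lambda,\\
|t_i(JV)|&\le(\Lambda-\mu+1)^{1/2}G_i^{1/2}.
\end{aligned} \]
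Also $|t_i(\overline{W''})|\le\varepsilon|t_i|$. We add these bounds, use
\eqref{t}, and apply the Cauchy-Schwarz inequality once more. The number $\mu$
cancels, and we find
\[ \frac{|t_i(V)|^2}\Lambda\le2(1+C\varepsilon)(E_i+G_i)
+\frac{C\Lambda}\varepsilon,\qquad i\in I. \]
So \eqref{s1} becomes
\[ L\log\tilde\Lambda\ge
-C\varepsilon\sum_{i\in I}f_i\frac{|t_i(V)|^2}{\Lambda^2}
-2\sum_{i\notin I}f_i\frac{|t_i(V)|^2}{\Lambda^2}
-\frac C\varepsilon(1+\cF). \]

The first derivative test gives $t_i(V)/\Lambda=Ahu_i-\beta P_i$. Hence
\[ \frac{|t_i(V)|^2}{\Lambda^2}\le2A^2h^2|u_i|^2+C\beta^2N_i. \]
Fix $\beta$ small. The second derivative test and \eqref{Lu} then yield
\[ \begin{aligned}
0\ge{}&\frac\beta4\sum f_iN_i+A^2h(1-C\varepsilon_0)\sum f_i|u_i|^2
-CA^2h^2\sum_{i\notin I}f_i\\
&+\Big(\kappa A-\frac C{\varepsilon_0}\Big)h(1+\cF)-AhRf_1.
\end{aligned} \]
Choose $\varepsilon_0$ small, so that $C\varepsilon_0\le1$, and then $A$ with
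$\kappa A-C/\varepsilon_0\ge1$. If $\Lambda$ is large, \eqref{s2} absorbs the
sum over $i\notin I$. What remains is
\[ AhRf_1\ge\frac\beta8\sum f_iN_i\ge\frac{\beta\Lambda^2}{C}f_1. \]
This bounds $\Lambda(x_0)$ and proves Theorem~\ref{hess} in case (I).

\subsection{A barrier at the boundary}
We turn to case (II). Recall that $u\ge0$, $u=0$ on $\partial M$, and
$L(-u)\ge0$. Near $\partial M$ let $\nu$ be the gradient of $d_0$, and put
$\mathbf n=(\nu-\sqrt{-1}J\nu)/\sqrt2$.

\begin{lemma}\label{bar}
Let $z_0\in\partial M$. Let $Y$ be a vector field and $y$ a function, both
uniformly bounded in $C^2$ on a uniform neighbourhood of $z_0$. If $Yu+y\le0$
on $\partial M$ in this neighbourhood, with equality at $z_0$, then
$\nabla^2u(\nu,Y)\le C$ at $z_0$.
\end{lemma}

\begin{proof}
Complete $\nu$ to a local orthonormal frame $\nu,X_1,\dots,X_{2n-1}$. Put
\[ Q=\sum(X_\alpha u)^2,\qquad N_i'=\sum_\alpha|\nabla^2u(e_i,X_\alpha)|^2. \]
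By \eqref{d1}, $|L(Yu)|\le C(1+\cF+\sum f_i\sqrt{N_i})$, and the same holds for
each $X_\alpha$. Therefore
\[ L(Yu+y+Q)\ge\sum f_iN_i'-C\Big(1+\cF+\sum f_i\sqrt{N_i}\Big). \]
We have $|\nabla^2u(e_i,\bar{\mathbf n})|\le|\lambda_i|+C$, and $J\nu$ is a
combination of the $X_\alpha$. So
$\sqrt{N_i}\le C(\sqrt{N_i'}+|\lambda_i|+1)$.

For all indices $i$ but at most one, the orthogonal projection $e_i'$ of $e_i$
to $\mathbf n^\perp$ has $|e_i'|^2\ge1/2$. For these $i$, the identity
$\nabla^2u(e_i,\overline{e_i'})=\lambda_i|e_i'|^2+O(1)$ gives
$|\lambda_i|\le C(\sqrt{N_i'}+1)$. The term $f_i|\lambda_i|$ of the remaining
index is then controlled by
\[ \Big|\sum f_i\lambda_i\Big|\le L(-u)+C(1+\cF). \]
It follows that
\[ L(Yu+y+Q)\ge-C\big(1+\cF+L(-u)\big). \]

Let $w=u+td_0-Rd_0^2$ on $\Omega=M\cap B_{t/R}(z_0)$, so that $w\ge0$. Since
$\sum f_i|(d_0)_i|^2\ge f_1/2$, inequality \eqref{Lu} shows that for a small
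uniform $t>0$
\[ Lw\le-\frac12L(-u)-\frac\kappa4(1+\cF). \]
For $A_1\gg A_2\gg1$, the function
\[ \Psi=A_1w+A_2|z-z_0|^2-(Yu+y+Q) \]
satisfies $L\Psi\le0$ in $\Omega$ and $\Psi\ge0$ on $\partial\Omega$. Hence
$\Psi\ge0$. As $\Psi(z_0)=0$, we get $\nu\Psi(z_0)\ge0$. Finally $dQ(z_0)=0$,
and the lemma follows.
\end{proof}

The tangential second derivatives on $\partial M$ are bounded because $u=0$
there. The mixed ones are bounded by Lemma~\ref{bar} with $Y=\pm X_\alpha$ and
$y=0$. Since $\tr\fg>0$, only an upper bound for $\nabla^2u(\nu,\nu)$ remains.

\subsection{The double normal derivative}
Let $\cU$ be the set of pairs $(B,\sigma)$, with $B$ a Hermitian form on
$\mathbb C^{n-1}$ and $\sigma\in\R$, such that $B\oplus t\in\Gamma$ and
$F(B\oplus t)>\sigma$ for some $t$. This set is open, convex and unitarily
invariant. It is preserved by increasing $B$ and by decreasing $\sigma$.

For $z\in\partial M$ and $s\ge0$ put $p=s\,dd_0$ and
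\[ \pi(z,s)=\Big(\big(\chi(z,p)+s\ddb d_0\big)\big|_{\mathbf n^\perp},\
\psi(z,p)\Big). \]
The first component is concave in $s$ and the second is convex. With
$u_\nu=\nu u\ge0$, we have $\pi(z,u_\nu)=(\fg|_{\mathbf n^\perp},\psi[u])$. We
need two observations.

(i) If $A\in\Gamma$, then $(A|_{\mathbf n^\perp},F(A))\in\cU$. Indeed, by
concavity and unitary invariance, deleting the mixed entries of $A$ does not
decrease $F$. In particular $\pi(z,u_\nu)\in\cU$. Likewise $\pi(z,0)$ lies in
$\cU$, at a uniformly positive distance from the complement.

(ii) If $\pi(z,u_\nu)$ is at distance at least $c$ from the complement of
$\cU$, then $\nabla^2u(\nu,\nu)\le C(c)$ at $z$. Indeed, by compactness there
are $c',t_0>0$, depending on $c$, with
$F((\fg|_{\mathbf n^\perp}-c'\omega)\oplus t_0)>\psi[u]$. The mixed entries of
$\fg$ are bounded, so
\[ \fg\ge(\fg|_{\mathbf n^\perp}-c'\omega)\oplus
(\fg_{\mathbf n\bar{\mathbf n}}-C/c'). \]
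The equation then forces $\fg_{\mathbf n\bar{\mathbf n}}<t_0+C/c'$.

The set of $s\ge0$ with $\pi(z,s)\in\cU$ is an interval $[0,s^*(z))$. The
function $s^*$ takes values in $(0,\infty]$ and is lower semicontinuous. So
$u_\nu/s^*$ attains its maximum $\theta<1$ at some $z_0\in\partial M$. By the
convexity of $\cU$, together with (i) and (ii), it suffices to show that
$\theta\le1-c$ for a uniform $c>0$. We may assume $\theta\ge1/2$. Then
$s_0=s^*(z_0)\le C$.

Let $\Theta$ be an affine function with unit gradient which is positive on
$\cU$ and vanishes at $\pi(z_0,s_0)$. It is nondecreasing in $B$ and
nonincreasing in $\sigma$. Using a smooth local unitary frame of
$\mathbf n^\perp$, put $k(z,s)=\Theta(\pi(z,s))$. This function is concave in
$s$, with $k(z_0,0)\ge c$ and $k(z_0,s_0)=0$. Hence
$\partial_sk(z_0,s_0)\le-c/s_0$.

The implicit function theorem gives a function $\tau>0$ with $k(z,\tau(z))=0$
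and $\tau(z_0)=s_0$, uniformly bounded in $C^2$ on a uniform neighbourhood of
$z_0$. As $k>0$ for $s<s^*$, we have $s^*\le\tau$. Thus $u_\nu\le\theta\tau$ on
$\partial M$ near $z_0$, with equality at $z_0$. Lemma~\ref{bar}, with $Y=\nu$
and $y$ an extension of $-\theta\tau$, bounds $\nabla^2u(\nu,\nu)$ at $z_0$.

So $\fg(z_0)$ is bounded. Since $\psi>\sup_{\partial\Gamma}f$, it lies in a
uniform compact subset of $\Gamma$. By (i), $\pi(z_0,u_\nu)$ is at a uniformly
positive distance from $\partial\cU$. Therefore $s_0-u_\nu(z_0)\ge c$, and
$\theta\le1-c/s_0$. This completes the proof of Theorem~\ref{hess}.

\section{Existence and an equation from conformal geometry}\label{S6}

The estimates above stay uniform when $\psi$ is replaced by $\psi+\sigma(z)$,
provided that $\sigma$ is bounded in $C^2$, Lemma~\ref{kappa} holds with the
same constants, and the equations remain in case (I), or in case (II) with
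$\sigma\ge0$.

When the right hand side stays above $\sup_{\partial\Gamma}f$, the estimates
confine $\fg$ to a compact subset of $\Gamma$. The equation is then uniformly
elliptic and concave, with $|u|_{C^2}$ bounded. The Evans-Krylov theorem and
its boundary version \cite[Chapter 17]{GT}, followed by Schauder theory, bound
all higher derivatives.

\begin{proof}[Proof of Theorem~\ref{closed}]
If a) holds, take $\bar b=b$ and let $u$ serve as both functions in b).
Conversely, assume b) and absorb $\bar b$ into $\psi$. Then
$\sigma=F(\chi_{\bar u})-\psi[\bar u]\le0$. Consider
\[ F(\chi_{u_t})=\psi[u_t]+(1-t)\sigma+b_t,\qquad 0\le t\le1. \]
At $t=0$ it is solved by $(\bar u,0)$. The operator $L$ has index zero, and by
the maximum principle its kernel consists of the constants and $1$ is not in
its range. So $(v,b)\mapsto Lv-b$ is onto, and the set of solvable $t$ is open.

At the maximum and minimum points of $u_t-\bar u$ we find
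$t\min\sigma\le b_t\le0$. Hence the right hand sides do not exceed $\psi$, and
Lemma~\ref{kappa} applies to all of them with the same constants.
Theorems~\ref{grad} and~\ref{hess} show that the set of solvable $t$ is closed.

Let $(u,b)$ and $(u',b')$ be two solutions with $b'\ge b$. By concavity,
$L(u'-u)\ge b'-b\ge0$. So $u'-u$ is constant and $b'=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dir}]
Let $\sigma=F(\chi_{\ul u})-\psi[\ul u]\ge0$, and consider
$F(\chi_{u_t})=\psi[u_t]+(1-t)\sigma$ with $u_t=\ul u$ on $\partial M$. It is
solved by $\ul u$ at $t=0$. The operator $L$ has no term of order zero, which
gives openness and, as above, uniqueness. All these equations are in case (II)
with the same $\ul u$, and the constants of Lemma~\ref{kappa} for $t=0$ work
for every $t$. So Theorems~\ref{grad} and~\ref{hess} give closedness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
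Conditions \eqref{A} and \eqref{B} hold by Lemma~\ref{ex}. For these $f$ we
have $\sup_{\partial\Gamma}f=-\infty$, and $f(\mu+t\mathbf e_i)\to\infty$ as
$t\to\infty$ for every $\mu\in\Gamma$. So an admissible function satisfies both
requirements of Theorem~\ref{closed}~b) once $\bar b$ is large.
\end{proof}

Concave quadratic terms occur naturally in conformal geometry. Let $A_g$ be the
Schouten tensor of $g$, and let $\alpha(g)$ be the real $(1,1)$ form with
components $A_g(\xi,\bar\zeta)$.

\begin{corollary}
Let $M$ be closed and $\alpha(g)>0$. For every smooth positive volume form
$\Omega$ there is a metric $\tilde g$ conformal to $g$, unique up to scaling,
such that $\alpha(\tilde g)>0$ and $\alpha(\tilde g)^n$ is a constant multiple
of $\Omega$.
\end{corollary}

\begin{proof}
For $\tilde g=e^{-2u}g$,
\[ A_{\tilde g}=A_g+\operatorname{Hess}_gu+du\otimes du-\tfrac12|du|^2g. \]
The $(1,1)$ part of the Levi-Civita Hessian is $\ddb u$ plus a term linear in
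$du$. So $\alpha(\tilde g)=\chi(z,du)+\ddb u$, where $\chi$ is a quadratic
polynomial in $p$ with $\chi(z,0)=\alpha(g)$. On the unit vector
$(X-\sqrt{-1}JX)/\sqrt2$ its quadratic part equals
\[ \tfrac12\big(p(X)^2+p(JX)^2-|p|^2\big), \]
which is concave in $p$. Apply Corollary~\ref{cor} with $f=\log\sigma_n$ and
$\psi=\log(\Omega/\omega^n)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Bl05} Z. B\l ocki, On uniform estimate in Calabi-Yau theorem,
Sci. China Ser. A 48 (2005), suppl., 244--247.

\bibitem{Bl09} Z. B\l ocki, A gradient estimate in the Calabi-Yau theorem,
Math. Ann. 344 (2009), 317--327.

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck,
The Dirichlet problem for nonlinear second-order elliptic equations II,
Comm. Pure Appl. Math. 38 (1985), 209--252.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem
for nonlinear second-order elliptic equations III, Acta Math. 155 (1985),
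261--301.

\bibitem{CX} J. Cheng and Y. Xu, Viscosity solution to complex Hessian
equations on compact Hermitian manifolds, J. Funct. Anal. (2025).

\bibitem{CHZ} J. Chu, L. Huang and J. Zhang, Fully non-linear elliptic
equations on compact almost Hermitian manifolds, Calc. Var. PDE 62 (2023).

\bibitem{CTW} J. Chu, V. Tosatti and B. Weinkove, The Monge-Amp\`ere equation
for non-integrable almost complex structures, J. Eur. Math. Soc. 21 (2019),
1949--1984.

\bibitem{CP} T. Collins and S. Picard, The Dirichlet problem for the
$k$-Hessian equation on a complex manifold, Amer. J. Math. 144 (2022),
1641--1680.

\bibitem{Dem} J.-P. Demailly, Regularization of closed positive currents of
type $(1,1)$ by the flow of a Chern connection, Aspects Math. E26 (1994),
105--126.

\bibitem{DK} S. Dinew and S. Ko\l odziej, Liouville and Calabi-Yau type
theorems for complex Hessian equations, Amer. J. Math. 139 (2017), 403--415.

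\bibitem{DL} W. Dong and C. Li, Second order estimates for complex Hessian
equations on Hermitian manifolds, arXiv:1908.03599.

\bibitem{FGZ} K. Feng, H. Ge and T. Zheng, The Dirichlet problem of fully
nonlinear equations on Hermitian manifolds, arXiv:1905.02412.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential
Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{Guan98} B. Guan, The Dirichlet problem for complex Monge-Amp\`ere
equations and regularity of the pluri-complex Green function, Comm. Anal.
Geom. 6 (1998), 687--703.

\bibitem{Guan14} B. Guan, Second-order estimates and regularity for fully
nonlinear elliptic equations on Riemannian manifolds, Duke Math. J. 163
(2014), 1491--1524.

\bibitem{GN} B. Guan and X. Nie, Second order estimates for fully nonlinear
elliptic equations with gradient terms on Hermitian manifolds,
arXiv:2108.03308.

\bibitem{GQY} B. Guan, C. Qiu and R. Yuan, Fully nonlinear elliptic equations
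for conformal deformations of Chern-Ricci forms, Adv. Math. 343 (2019),
538--566.

\bibitem{GS1} B. Guo and J. Song, Sup-slopes and sub-solutions for fully
nonlinear elliptic equations, preprint, 2024.

\bibitem{GS2} B. Guo and J. Song, Stability and gradient estimates for fully
nonlinear elliptic equations on Hermitian manifolds, arXiv:2609.39726.

\bibitem{HMW} Z. Hou, X.-N. Ma and D. Wu, A second order estimate for complex
Hessian equations on a compact K\"ahler manifold, Math. Res. Lett. 17 (2010),
547--561.

\bibitem{HZ} L. Huang and J. Zhang, Fully nonlinear elliptic equations with
gradient terms on compact almost Hermitian manifolds, arXiv:2112.02919.

\bibitem{PPZ} D. H. Phong, S. Picard and X. Zhang, A second order estimate for
general complex Hessian equations, Anal. PDE 9 (2016), 1693--1709.

\bibitem{Sz} G. Sz\'ekelyhidi, Fully non-linear elliptic equations on compact
Hermitian manifolds, J. Differential Geom. 109 (2018), 337--378.

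\bibitem{STW} G. Sz\'ekelyhidi, V. Tosatti and B. Weinkove, Gauduchon metrics
with prescribed volume form, Acta Math. 219 (2017), 181--211.

\bibitem{TW10} V. Tosatti and B. Weinkove, The complex Monge-Amp\`ere equation
on compact Hermitian manifolds, J. Amer. Math. Soc. 23 (2010), 1187--1195.

\bibitem{TW21} V. Tosatti and B. Weinkove, The complex Monge-Amp\`ere equation
with a gradient term, Pure Appl. Math. Q. 17 (2021), 1005--1024.

\bibitem{Tr} N. S. Trudinger, On the Dirichlet problem for Hessian equations,
Acta Math. 175 (1995), 151--164.

\bibitem{Yau} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold
and the complex Monge-Amp\`ere equation I, Comm. Pure Appl. Math. 31 (1978),
339--411.

\bibitem{Yuan} R. Yuan, On the regularity of Dirichlet problem for fully
non-linear elliptic equations on Hermitian manifolds, preprint, 2022.

\end{thebibliography}

\end{document}
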